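\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}

\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\eq}{\mathrel{\theta}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\U}{{\mathscr U}}

\title[Automorphisms of the clone lattice]
{The number of automorphisms of the clone lattice on a large finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 08A40; secondary 08A05, 03B50}
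\keywords{clone lattice, lattice automorphisms, inner automorphisms,
clones on finite sets, near-unanimity operations}

\begin{document}

\begin{abstract}
    We prove that the lattice of clones on a finite set with at least $74$
    elements has $2^{\aleph_0}$ automorphisms. In particular, an automorphism
    of the clone lattice need not be induced by a permutation of the base set.
\end{abstract}

\maketitle

\section{The problem and the result}

Let $X$ be a finite set, and write $\O$ for the set of all functions
$X^k\to X$, where $k$ ranges over the positive integers. A \emph{clone} is a
subset of $\O$ which includes the projections and from which composition does
not lead out. Under inclusion, the clones form an algebraic lattice $Cl(X)$,
whose compact elements are the finitely generated clones. Its atoms are the
\emph{minimal} and its dual atoms the \emph{maximal} clones. A permutation $\pi$
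of $X$ acts on $\O$ by conjugation, sending $f$ to
$\pi^{-1}f(\pi x_1,\ldots,\pi x_k)$, and thereby induces an automorphism of
$Cl(X)$. Such automorphisms are called \emph{inner}. Our problem is whether
there are any others, or in other words, whether the symmetries of the clone
lattice are just those of the base set.

For $|X|=2$ the lattice is known explicitly \cite{Pos41}. For $|X|\geq 3$ it has
the size of the continuum \cite{YM59}, and research has turned to its properties
as an abstract lattice; see \cite{BKSSS01}, and \cite{GP08} for a comparison with
infinite base sets. For instance, it satisfies no non-trivial lattice identity
\cite{Bul93}. Several results bear on its symmetries. Mal'cev showed that all
automorphisms of $\O$, viewed as an algebra under composition, are conjugations
\cite{Mal66}, and the clones fixed by all inner automorphisms have been studied
in detail, for example in \cite{Ngu93}. On the other hand, Bulatov proved that
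the countable direct power of the clone lattice on $k\geq 2$ elements is an
interval of the clone lattice on $k+3$ elements \cite{Bul00}, so that
\emph{intervals} of $Cl(X)$ can have very many automorphisms. An automorphism of
the whole lattice, however, must also respect the joins and meets with all clones
outside such an interval. To our knowledge, the problem has not been decided for
any finite set with more than two elements, and no automorphism other than the
inner ones has been found on any set.

In this article, we show that on all but finitely many finite cardinalities there
are as many automorphisms as there can possibly be. They even come from
permutations of $\O$.

\begin{thm}\label{THM:main}
    Let $X$ be finite and $|X|\geq 74$. There is a group $\Sigma$ of
    arity-preserving permutations of $\O$, isomorphic to the full direct power
    $(\mathbb{Z}/2\mathbb{Z})^{\mathbb{N}}$, such that all of the following hold:
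    \begin{enumerate}
        \item Every $\sigma\in\Sigma$ maps clones onto clones, and hence induces
        an automorphism of $Cl(X)$.
        \item Every $\sigma\in\Sigma$ other than the identity moves a clone
        generated by a single operation.
        \item Every $\sigma\in\Sigma$ fixes all essentially unary operations,
        all idempotent operations, all minimal clones, and all maximal clones.
    \end{enumerate}
\end{thm}

\begin{cor}\label{COR:number}
    If $X$ is finite and $|X|\geq 74$, then $Cl(X)$ has exactly $2^{\aleph_0}$
    automorphisms. Among those induced by $\Sigma$, only the identity is inner.
\end{cor}

\begin{cor}\label{COR:definable}
    If $X$ is finite and $|X|\geq 74$, then infinitely many finitely generated
    clones are not definable in the lattice $Cl(X)$, even if infinitary formulas
    are allowed and all minimal, maximal, essentially unary and idempotent clones
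    may serve as parameters.
\end{cor}

We have not tried to optimize the number $74$. Smaller sets are not covered by
our proof, and neither are infinite ones.

The plan is as follows. For every large $n$ we single out certain operations,
called masters, inside an auxiliary clone $\D$. Every master $f$ has a twin
$f^*$, obtained by exchanging two values on a part of its domain, and we let
$\sigma_n$ swap each master with its twin. Two facts are responsible for
$\sigma_n$ mapping clones to clones. First, $f$ together with \emph{any}
operation outside $\D$ generates $f^*$. Second, within $\D$, a composition in
which the exchange makes a difference either is a master itself, or can be
produced from each of the twins. On the other hand, there is a master which does
not generate its twin.

\subsection{Notation and notions}

We write $\cl{f}$ and $\cl{f,g}$ for the clones generated by the operations
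listed. Tuples are functions on their index sets, so that $x\circ\gamma$ is a
tuple indexed by $I$ whenever $x\in X^\Gamma$ and $\gamma:I\to\Gamma$. The tuple
all of whose entries equal $a$ is $\bar a$. Operations are applied to tuples
coordinatewise, and an operation \emph{preserves} a relation iff it maps tuples
of the relation to a tuple of the relation. It \emph{omits} an element, or a set,
iff its range does not contain the element, or is disjoint from the set. An
operation $f$ is \emph{idempotent} iff $f(\bar a)=a$ for all $a\in X$.

\subsection{Luggage}

The only tool we take along is the interpolation argument of Baker and Pixley
\cite{BP75}, in the following form.

\begin{lem}\label{LEM:BP}
    Let $u$ be a $k$-ary operation, and let $\U$ be a set of $k$-ary operations
    closed under an $l$-ary operation $N$. Assume that
    $N(u_1,\ldots,u_l)(v)=u(v)$ whenever $u_1,\ldots,u_l\in\U$ and at most one of
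    the $u_j(v)$ differs from $u(v)$. If on every set of fewer than $l$ points
    $u$ agrees with a member of $\U$, then $u\in\U$.
\end{lem}
\begin{proof}
    We interpolate $u$ on $W\sub X^k$ by induction on $|W|$. If $|W|\geq l$, take
    distinct $v_1,\ldots,v_l\in W$, and $u_j\in\U$ agreeing with $u$ on
    $W\sm\{v_j\}$. Then $N(u_1,\ldots,u_l)$ agrees with $u$ on $W$.
\end{proof}

\section{Construction of the masters}

We define the clone $\D$, a relation which detects every operation outside $\D$,
and finally the masters.

\subsection{The cast}

Split $X$ into four disjoint parts $Z$, $\{c\}$, $\{b_0,b_1\}$ and $J$. Here
$$
    Z=\{z,o,o'\}\cup A\cup E,\qquad A=\{a_0,\ldots,a_{19}\},\qquad
    E=\{e_0,\ldots,e_4\}
$$
has $28$ elements, and $J$ contains $43$ distinct elements named $\bot$ and
$0_t,1_t$ $(0\leq t\leq 20)$, as well as all remaining elements of $X$. Set
$$
    F=J\cup\{b_0,b_1\},\qquad V_t=\{\bot,0_t,1_t\},\qquad
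    Y=X\sm\{a_1,\ldots,a_{19},e_1,\ldots,e_4\}.
$$
For $t>20$, the symbols $0_t,1_t,V_t$ are other names for $0_{20},1_{20},V_{20}$.
Fix a linear order $<$ on $X$.

Let $\theta$ be the equivalence relation whose only non-singleton class is $J$.
Two distinct elements \emph{conflict} iff they form one of the pairs
$\{b_0,b_1\}$, $\{0_t,1_t\}$, or if at least one of them lies in $Z$ and they do
not form the pair $\{a_6,a_7\}$. Elements which do not conflict, in particular
equal elements, are \emph{compatible}. Two tuples conflict iff they conflict in
some coordinate. Observe that $\bot$ is compatible with everything outside $Z$.
So if an operation omits $Z$ and preserves compatibility, then it still does so
after some of its values have been replaced by $\bot$.

Finally, two elements are \emph{separated} iff both lie in $E$ and they are
distinct or both equal to $e_0$. Two tuples are separated iff they are separated
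in every coordinate.

\subsection{The house rules}

Given a set $I$ of variables of an operation $g$, we write $g(x,w)$, where
$x\in X^I$ and $w$ collects the other variables. We call $g_x:w\mapsto g(x,w)$ the
\emph{fibre} at $x$, and $x$ a \emph{row} iff this fibre is not constant.

\begin{defn}\label{DEF:D}
    Consider operations $g$ which omit $Z$ and preserve both $\theta$ and
    compatibility. Such a $g$ is \emph{free} iff it omits $c$ too. It is
    \emph{tagged} iff there is a non-empty set $I$ of variables, its
    \emph{slots}, such that all of the following hold:
    \begin{enumerate}
        \item[(tag)] $g(x,w)=c$ iff $x=\bar z$.
        \item[(row)] For every row $x$ there is $t\leq 20$, the \emph{type} of
        $x$, such that $g_x$ takes its values in $V_t$.
        \item[(sep)] Two distinct rows of the same type have type $20$ and are
        separated.
        \item[($Y$)] Every row in $Y^I$ has type $0$.
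        \item[($\theta$)] The fibre at a row of type $0$ is
        \emph{$\theta$-invariant}: it takes equal values at
        $\theta$-equivalent tuples.
        \item[($o$)] If $x\in\{z,o,o'\}^I$, then $g_x$ takes its values in
        $\{c,\bot\}$.
        \item[($E$)] If $x\in E^I$, then $g_x$ takes its values in $V_{20}$.
    \end{enumerate}
    $\D$ consists of the projections, the free operations, and the tagged
    operations.
\end{defn}

The set of slots is determined by (tag), and the type of a row is unique.

\begin{lem}\label{LEM:composition}
    $\D$ is a clone. Moreover, let $g,h_1,\ldots,h_k\in\D$, where $g$ is not a
    projection, and assume that $u=g(h_1,\ldots,h_k)$ takes the value $c$. Then
    $g$ and $u$ are tagged, and for every slot $i$ of $g$ the operation $h_i$ is
    the projection onto some variable $\tau(i)$. The map $\tau$ sends the slots
    of $g$ onto the slots of $u$, and if $x$ is a row of $u$, then $x\circ\tau$
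    is a row of $g$ of the same type.
\end{lem}
\begin{proof}
    Let $g,h_1,\ldots,h_k\in\D$, with $g$ not a projection. Then $u$ omits $Z$
    and preserves $\theta$ and compatibility, so it is free unless it takes the
    value $c$. In that case $g$ is tagged, say with slots $I$. Each $h_i$ with
    $i\in I$ takes the value $z$ and is therefore a projection; this defines
    $\tau$. Take $\tau[I]$ as the set of slots of $u$. The fibre $u_x$ arises from
    $g_{x\circ\tau}$ by substituting functions which preserve $\theta$. The map
    $x\mapsto x\circ\tau$ is injective, does not change the set of entries of a
    tuple, and neither creates nor destroys separation. Hence $u$ inherits all
    seven conditions from $g$.
\end{proof}

\subsection{The inspectors}

From now until Section \ref{SEC:proofs} we fix an integer $n\geq 20$; one more
largeness requirement will appear in Subsection \ref{SUB:masters}. Set
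$P=\{0,\ldots,n+19\}$ and $m=2|P|$. The elements of $P$ are called \emph{slices},
and those $\geq 20$ \emph{outer} slices. A \emph{pattern} is a family
$p=(p_s^i:s\in P,\ i\in\{0,1\})$ of elements of $X$; we refer to $i$ as the
\emph{level}, and abbreviate $p_s^0$ to $p_s$. A \emph{column} is a pattern whose
two levels agree, that is, an element of $X^P$. For a tuple $\bp$ of patterns,
$\bp_s^i$ is the tuple of their entries at $(s,i)$.

\begin{defn}
    A column $p$ is \emph{raw} iff its entries in the outer slices lie in $E$,
    with each of $e_1,\ldots,e_4$ occurring there exactly once, and it is of one
    of two kinds. Either $p_s=a_s$ for all $s<20$; then $p$ is an \emph{address
    column}. Or $p_0=o$ and the following hold; then $p$ is a \emph{test column}.
    \begin{enumerate}
        \item[(proj)] $(p_1,p_2,p_3)$ is a permutation of $(o',o,o)$, and if
        $p_1=o'$, then $p_4<p_5$.
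        \item[(comp)] $p_6$ and $p_7$ are compatible, and both equal $z$ if $z$
        occurs anywhere in $p$.
        \item[($z$)] $p_9\in\{z,o\}$, and if $p_8=z$, then $p_9=z$.
        \item[(fib)] $p_{10}\in\{z,o\}$. If $p_{10}=z$, then $p_{12}=p_{13}$,
        $p_{14}=p_{15}$, $p_{16}=p_{17}\in Y$, $p_{19}\in E$ and
        $p_{11},p_{18}\in\{z,o,o'\}$; in that case, moreover, $p_{11}=z$ if
        $p_{12}=p_{14}$, and $p_{18}=z$ if $p_{12},p_{14}$ are separated.
    \end{enumerate}
    The set of raw columns is denoted by $\Gamma$. A pattern $p$ is \emph{free}
    iff its entries lie in $F$ and
    \begin{equation}\label{EQ:free}
        p_s^0\eq p_s^1\text{ for all }s\neq 0,\quad\text{and}\quad
        p_6^i,p_7^j\text{ are compatible for all }i,j.
    \end{equation}
    Raw columns and free patterns are \emph{basic}. A basic pattern is
    \emph{simple} iff it is raw or equals $\bot$ outside one slice. A pattern is
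    \emph{admissible} iff it is of the form $h(\bp)$, with $h\in\D$ and $\bp$ a
    tuple of basic patterns. A pattern $q$ is \emph{near} $p$ iff they agree in
    all slices $s\neq 0$ and $q_0^i\eq p_0^i$ for $i=0,1$. It is \emph{nearly
    admissible} iff it is near an admissible pattern.
\end{defn}

\begin{lem}\label{LEM:admissible}
    The set of admissible patterns is preserved by $\D$, by exchanging the two
    levels within one slice, and by permuting the outer slices. Every admissible
    pattern satisfies \eqref{EQ:free}, is raw if it has an entry in $Z$, and has
    its entries of slice $0$ in $Y$.
\end{lem}
\begin{proof}
    $\D$ is a clone, and the set of basic patterns has the two symmetries. Basic
    patterns satisfy \eqref{EQ:free}, and $\D$ preserves this property. The
    members of $\D$ other than projections omit $Z$, and a raw column has $o$ or
    $a_0$ in slice $0$.
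\end{proof}

Call an admissible pattern $p$ \emph{marked} iff it is not raw and has an entry
$c$. Then $p=h(\bp)$ with $h$ tagged and $\bp$ basic. By (tag), the patterns in
the slots of $h$ contain $z$, so they are test columns. In each slice $s$ they
form a tuple $y_s$, and $p_s^0,p_s^1$ are values of the fibre $h_{y_s}$. We call
$h$ together with $(y_s)_{s\in P}$ a \emph{source} of $p$.

\begin{lem}\label{LEM:marked}
    Let $p$ be marked. Then $p_0=\bot$, and $p_8=c$ implies $p_9=c$. If
    $p_{10}=c$, then:
    \begin{enumerate}
        \item $p_{12},p_{13}$ are equal or lie in a common $V_t$.
        \item $p_{16},p_{17}$ are equal or lie in $V_0$.
        \item $p_{11}\in\{c,\bot\}$ and $p_{19}\in V_{20}$.
        \item $\{p_{12}^0,p_{12}^1\}$ is not a two-element subset of $V_0$.
        \item If $\{p_{12},p_{13}\}$ and $\{p_{14},p_{15}\}$ are two-element
        subsets of $V_t$, where $t\leq 20$, and if $p_{11}\neq c$, then $t=20$
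        and $p_{18}=c$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Take a source. We have $y_0=\bar o$, and $y_8=\bar z$ implies $y_9=\bar z$;
    this gives the first two claims. If $p_{10}=c$, then $y_{10}=\bar z$, so the
    demands of (fib) apply to all slots. Now (1) follows from (row), (2) from
    ($Y$), (3) from ($o$) and ($E$), and (4) from ($\theta$) and \eqref{EQ:free}.
    In (5), $y_{12}$ and $y_{14}$ are rows of type $t$, and they are distinct
    because $y_{11}\neq\bar z$. By (sep), $t=20$ and they are separated, whence
    $y_{18}=\bar z$.
\end{proof}

\begin{lem}\label{LEM:detection}
    If $g\in\O\sm\D$, then there is a tuple $\bp$ of simple patterns such that
    $g(\bp)$ is not nearly admissible.
\end{lem}
\begin{proof}
    Assume that $g$ is not a projection, and that $q=g(\bp)$ is nearly admissible
    for all tuples $\bp$ of simple patterns. We show that $g\in\D$. The four
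    conditions on test columns concern the disjoint groups of slices $1$--$5$,
    $6$--$7$, $8$--$9$ and $10$--$19$, apart from the demand that an occurrence
    of $z$ be repeated in slices $6$ and $7$. Hence entries which are chosen in
    one group in accordance with its condition can always be completed to a test
    column. We shall do so tacitly.

    \textbf{Step 1.} Suppose that $g$ takes a value in $Z$, and put a tuple where
    it does so into slice $4$. Then $q$ is near a raw column, so
    $q_0=g(\bar o)\in\{o,a_0\}$. By Lemma \ref{LEM:admissible} it follows that $g$
    maps all tuples of test columns to raw columns. Putting $\bar o$ into slice
    $1$ we get $q_0=q_1$, which excludes $a_0$. So $g$ preserves the set of test
    columns, and hence the relation (proj).

    For a set $U$ of variables, let $\mu(U)=1$ if $g$ takes the value $o'$ at the
    tuple with $o'$ on $U$ and $o$ elsewhere, and $\mu(U)=0$ otherwise. Then
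    $\mu(U_1)+\mu(U_2)+\mu(U_3)=1$ for every partition of the variables into three
    possibly empty parts. So $\mu$ is additive with total mass $1$, and there is
    a variable $j$ such that $\mu(U)=1$ iff $j\in U$. By the second half of
    (proj), $v_j<v'_j$ implies $g(v)<g(v')$. As $X$ is a finite chain, this forces
    $g(v)=v_j$ for all $v$, a contradiction. So $g$ omits $Z$. In particular,
    whenever $q$ has an entry $c$, it is near a marked pattern.

    \textbf{Step 2.} Putting compatible tuples into slices $6$ and $7$, we see
    from \eqref{EQ:free} that $g$ preserves compatibility. For $\theta$, it is
    enough to consider two equivalent tuples which differ in a single coordinate.
    Put them into the two levels of slice $4$, using for this coordinate the free
    pattern which is $\bot$ in all other slices, and apply \eqref{EQ:free} again.
    If $g$ omits $c$, we are done.

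    \textbf{Step 3.} For a tuple $v$, let $\hat v$ be obtained by replacing all
    entries other than $z$ by $o$. Using slices $8$ and $9$ and Lemma
    \ref{LEM:marked}, we see that $g(v)=c$ implies $g(\hat v)=c$. Choose a tuple
    $v^0$ over $\{z,o\}$ with $g(v^0)=c$ for which $I=\{j:v^0_j=z\}$ is minimal.
    Since marked patterns have $\bot$ in slice $0$, we have $g(\bar o)\neq c$, so
    $I\neq\emptyset$. We show that $g$ is tagged with slots $I$.

    Put $v^0$ into slice $10$, so that $q_{10}=c$. For the variables outside $I$,
    (fib) then imposes no further condition. We may put any two tuples $(x,w)$ and
    $(x,w')$ into slices $12$ and $13$, so Lemma \ref{LEM:marked}(1) yields (row).
    In particular, a fibre which takes the value $c$ is constant, and $g_{\bar z}$
    is such a fibre. Conversely, if $g(x,w)=c$, then $g(x,\bar o)=c$ and
    $g(\hat x,\bar o)=c$, so $x=\bar z$ by the minimality of $I$. This is (tag).

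    Similarly, slices $16,17$ give ($Y$), and slice $19$ gives ($E$). Slice $11$
    gives ($o$), if we let the slots have $o$ in slices $12,13$ and $o'$ in slices
    $14,15$. For ($\theta$) we vary one coordinate outside $I$ between the two
    levels of slice $12$, as in Step 2. We still have $q_{10}=c$ by (tag), so
    Lemma \ref{LEM:marked}(4) applies.

    Finally, let $x\neq x'$ be rows of type $t$. Put tuples $(x,w),(x,w')$ with
    different values into slices $12,13$, and do the same for $x'$ in slices
    $14,15$. For $j\in I$, let the entry in slice $11$ be $z$ if $x_j=x'_j$, let
    the entry in slice $18$ be $z$ if $x_j,x'_j$ are separated, and let these
    entries be $o$ otherwise. Then $q_{11}\neq c$ by (tag). Lemma
    \ref{LEM:marked}(5) gives $t=20$ and $q_{18}=c$, and the latter means that $x$
    and $x'$ are separated. This is (sep).
\end{proof}

\subsection{The toolbox}

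For every outer slice $s$ choose an address column with $e_1$ in slice $s$. The
entries of these $n$ columns in a slice $s\in P$ form a tuple
$\alpha_s\in(A\cup E)^n$, the \emph{address} of $s$. The addresses of two distinct
slices conflict, unless these are $6$ and $7$.

Let $\omega$ be the free pattern given by
$$
    (\omega_0^0,\omega_0^1)=(b_1,b_0),\qquad
    (\omega_s^0,\omega_s^1)=(0_s,1_s)\quad(s\neq 0).
$$
An operation in $\D$ is \emph{safe} iff it preserves the set of admissible
patterns other than $\omega$. An operation is \emph{addressed} iff its value is
$\bot$ whenever its first $n$ arguments do not form an address.

\begin{lem}\label{LEM:address}
    If an addressed operation maps some tuple of admissible patterns to $\omega$,
    then it does so for one whose first $n$ members form the address $\alpha_s$ at
    both levels of every slice $s$.
\end{lem}
\begin{proof}
    Since $\omega$ has no entry $\bot$, the first $n$ patterns form an address
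    everywhere. So they are raw, and slice $0$ shows that they are address
    columns. Thus they form $\alpha_s$ in each slice $s<20$, and some
    $\alpha_{\pi(s)}$ with $\pi(s)$ outer in each outer slice $s$. Each of the $n$
    columns contains $e_1$, and the outer addresses have $e_1$ in exactly one
    coordinate each. Hence $\pi$ is onto, so it permutes the outer slices. Undoing
    this permutation affects neither admissibility nor $\omega$.
\end{proof}

Let $\B$ be the set of addressed free operations which map no tuple of admissible
patterns to $\omega$. Define an $(m+1)$-ary operation $M$ and an $(m-1)$-ary
operation $N$ as follows. $M$ returns $a$ if $a\in F$ and at most one argument
differs from $a$. $N$ returns $a$ if $a\in F$, at most one argument differs from
$a$, and all arguments are $\theta$-equivalent to $a$. In all other cases they
return $\bot$.

\begin{lem}\label{LEM:MN}
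    $M$ and $N$ are free and safe.
\end{lem}
\begin{proof}
    Whether the value is $b_i$ depends only on which arguments are $b_i$, so
    $\theta$ is preserved. Two conflicting values differ from $\bot$, and hence
    occur in a common coordinate of the two argument tuples; so compatibility is
    preserved. If $M(\bp)=\omega$, then at each of the $m$ positions at most one of
    the $m+1$ patterns differs from $\omega$, so one of them is $\omega$. If
    $N(\bp)=\omega$, then all $m-1$ patterns agree with $\omega$ in slice $0$, and
    we count the other $m-2$ positions in the same way.
\end{proof}

\begin{lem}\label{LEM:generators}
    Let $d=n+4m^2+1$. There is a set $\G\sub\B$ of at most $(|X|^{d+1}+1)^m$
    operations of arity $d$ such that the clone generated by $\G\cup\{M\}$ contains
    $\B$.
\end{lem}
\begin{proof}
    Let $\ell\in\B$ be $k$-ary, and let $W\sub X^k$ have at most $m$ elements. For
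    $v\in W$, let $v^\circ$ be $v$ with all entries from $J$ replaced by $\bot$. We
    choose a set $K$ of at most $d$ coordinates. It contains the first $n$ ones.
    For all $v,v'\in W$ it contains one coordinate of each of the following kinds,
    provided there is one: where $v,v'$ differ; where they are
    $\theta$-inequivalent; where they conflict; where $v^\circ,v'^\circ$ conflict.

    Call $W$ \emph{critical} iff for all $s,i$ it contains a point $v_s^i$ which
    begins with $\alpha_s$ and has $\ell(v_s^i)=\omega_s^i$. These $m$ points are
    distinct, so they are unique. In that case there is a coordinate $j$ such that
    the pattern $(v_s^i(j))_{s,i}$ is not nearly admissible: otherwise $\ell$,
    which preserves $\theta$, would map the admissible patterns near these patterns
    to $\omega$. We add such a $j$ to $K$.

    Define $\ell'$ on $X^K$ as follows. For $v\in W$, give it the value $\ell(v)$
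    at $v\rest K$, and if $\ell(v)\in\{b_0,b_1\}$, then also at all tuples
    $\theta$-equivalent to $v\rest K$. Give it the value $\bot$ elsewhere. By the
    first two kinds of coordinates, $\ell'$ is well-defined and preserves $\theta$.
    By the third kind, it takes values $0_t,1_t$ only at conflicting tuples. If
    $\ell(v)=b_0$ and $\ell(v')=b_1$, then $\ell$ has the same values at
    $v^\circ,v'^\circ$, so these conflict in a coordinate from $K$. This conflict
    is not between two elements of $J$, so it persists in $\theta$-equivalent
    tuples. Thus $\ell'$ is free, and clearly it is addressed. If it mapped
    admissible patterns to $\omega$, then, arranging them as in Lemma
    \ref{LEM:address}, we would find that $W$ is critical and that
    $(v_s^i(j))_{s,i}$ is nearly admissible for all $j\in K$. Hence $\ell'\in\B$.

    Let $\G$ consist of all these $\ell'$, made $d$-ary by fictitious variables.
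    Each is determined by at most $m$ points of $X^d$ and its values there,
    together with $|K|$. To dispose of the last datum, we take $K$ to have exactly
    $d$ elements, having first added fictitious variables to $\ell$ if necessary.
    This gives the bound on $|\G|$, and Lemma \ref{LEM:BP}, applied with $M$,
    finishes the proof.
\end{proof}

\subsection{The masters and their twins}\label{SUB:masters}

We now pack the toolbox into a single function on $X^\Gamma$. We have
$|\Gamma|\geq n(n-1)(n-2)(n-3)$, whereas $d$ and $\log_2(|\G|+2)$ are $O(n^3)$. We
assume $n$ so large that there are disjoint subsets
$\{\delta_0\},\Gamma_1,\Gamma_2$ of $\Gamma$, with $\delta_0$ an address column,
$2^{|\Gamma_1|}\geq|\G|+2$, and $|\Gamma_2|=d$. List $\G\cup\{M,N\}$, with
repetitions and fictitious variables, as $(g_S:S\sub\Gamma_1)$, where the variables
of $g_S$ are indexed by $\Gamma_2$ and $g_\emptyset=N$. All $g_S$ are free and safe.

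A tuple $x\in X^\Gamma$ has \emph{mode} $S\sub\Gamma_1$ iff $x(\delta)\in A\cup E$
for $\delta\in S$, and $x(\delta)\notin Z$ for
$\delta\in\{\delta_0\}\cup(\Gamma_1\sm S)$. Set
$$
    H(x)=\begin{cases}
        g_S(x\rest\Gamma_2)&\text{if $x$ has mode $S$},\\
        c&\text{if }x=\bar z,\\
        \bot&\text{otherwise.}
    \end{cases}
$$
For $s\in P$ define $\rho_s\in X^\Gamma$ by letting $\rho_s(\delta)$ be the entry of
the column $\delta$ in slice $s$. The $\rho_s$ are distinct, and they have no mode
since $\rho_s(\delta_0)\in A\cup E$. We call the other tuples in $X^\Gamma$
\emph{ordinary}.

\begin{defn}
    A $k$-ary \emph{decoration} is a family $\varphi=(\varphi_s)_{s\in P}$ of
    functions $\varphi_s:X^k\to V_s$ which preserve compatibility, with $\varphi_0$
    $\theta$-invariant. It is \emph{live} iff there is a tuple $\bp$ of admissible
    patterns such that $\varphi_s(\bp_s^0)=0_s$ and $\varphi_s(\bp_s^1)=1_s$ for all
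    $s\in P$. Otherwise it is \emph{dead}.

    A tagged operation $f$ with slots $I$ is a \emph{master} iff there is
    $\gamma:I\to\Gamma$ such that
    \begin{enumerate}
        \item[($H$)] for ordinary $x$, the fibre $f_{x\circ\gamma}$ is constant with
        value $H(x)$, and
        \item[(live)] the fibres $f_{\rho_s\circ\gamma}$, $s\in P$, form a live
        decoration.
    \end{enumerate}
\end{defn}

Such a $\gamma$ is onto. Indeed, if it missed $\delta$, then the tuple $x$ with $o$ at
$\delta$ and $z$ elsewhere would have $H(x)=\bot$ and $x\circ\gamma=\bar z$. Note also
that by Lemma \ref{LEM:admissible}, it does not matter for liveness at which level of
a slice the value $0_s$ appears and at which the value $1_s$.

\begin{lem}\label{LEM:rows}
    Let $g$ be tagged with slots $I$, let $\gamma:I\to\Gamma$, and assume that for all
    $s\in P$ the fibre $g_{\rho_s\circ\gamma}$ takes the values $0_s$ and $1_s$. Then
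    $g$ has no rows other than the $\rho_s\circ\gamma$.
\end{lem}
\begin{proof}
    By (sep), a further row would have type $20$ and be separated from
    $\rho_s\circ\gamma$ for all outer $s$. Since each raw column contains
    $e_1,\ldots,e_4$ in its outer slices, that row would be $\bar e_0$. This
    contradicts ($Y$).
\end{proof}

So a master has exactly $n$ rows of type $20$, and one row of every other type. With
every master $f$ we fix a map $\gamma$. For a decoration $\varphi$ of any arity, let
$f[\varphi](x,w)$ be the operation whose fibre at $\rho_s\circ\gamma$ is $\varphi_s$,
and whose fibre at any other $x\in X^I$ is constant with the same value as $f_x$.

\begin{defn}
    For a decoration $\varphi$, let $\varphi^*$ be obtained by exchanging the values
    $0_0$ and $1_0$ of $\varphi_0$. The \emph{twin} $f^*$ of a master $f$ is obtained by
    exchanging the values $0_0$ and $1_0$ in the fibre at its row of type $0$. Let
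    $\sigma_n:\O\to\O$ send every master to its twin and fix all other operations.
\end{defn}

\begin{lem}\label{LEM:twin}
    The twin of a master is a master. Hence $\sigma_n$ is an involution.
\end{lem}
\begin{proof}
    The row $\rho_0\circ\gamma$ has only entries $o$ and $a_0$, so it conflicts with
    every other tuple. Therefore $f^*$ preserves compatibility. The other conditions for
    being tagged, as well as ($H$), are not affected by the exchange, and $\varphi^*$ is
    live iff $\varphi$ is.
\end{proof}

\section{What a master can do}

Throughout this section, $f$ is a master with slots $I$ and map $\gamma$. We prove that
$f$ generates $f[\varphi]$ for all dead $\varphi$, and for all $\varphi$ whatsoever if it
is helped by an operation outside $\D$.

\subsection{Opening the toolbox}

\begin{lem}\label{LEM:tools}
    If a clone contains $f$ and operations $u_1,\ldots,u_{m-1}$ of the same arity which
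    omit $Z$, then it contains $N(u_1,\ldots,u_{m-1})$. For every $\ell\in\B$ there is an
    operation in $\cl{f}$ which agrees with $\ell$ at all tuples $v$ with $v_1\in A\cup E$.
\end{lem}
\begin{proof}
    Identifying the slots of $f$ according to $\gamma$, and its other variables with any
    slot, we get an operation in $\cl{f}$ on $X^\Gamma$ which agrees with $H$ on ordinary
    tuples. For the first claim, insert the $u_j$ into the variables of $N$ and $u_1$ into
    all other variables; the mode is then $\emptyset$. For the second, insert $v_1$ into
    the variables in $S$ and $f(v_1,\ldots,v_1)$ into all other variables outside
    $\Gamma_2$. If $v_1\in A\cup E$, then the mode is $S$, and so $g_S$ is applied to the
    variables in $\Gamma_2$. Now use Lemma \ref{LEM:generators} and induction over terms.
\end{proof}

For a decoration $\varphi$ and a pattern $p$, we translate the values of $\varphi$ into
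entries of $p$ by setting
$$
    \varphi_s^p(w)=\begin{cases}
        p_s^0&\text{if }\varphi_s(w)=0_s\text{ or }p_s^0=p_s^1,\\
        p_s^1&\text{if }\varphi_s(w)=1_s,\\
        \bot&\text{otherwise.}
    \end{cases}
$$

\begin{lem}\label{LEM:copy}
    Let $\varphi$ be dead and $p$ free. Set $\ell(y,w)=\varphi_s^p(w)$ if $y=\alpha_s$,
    and $\ell(y,w)=\bot$ if $y\in X^n$ is not an address. Then $\ell\in\B$.
\end{lem}
\begin{proof}
    The operation $\ell$ preserves $\theta$: an address is equivalent only to itself,
    $\varphi_0^p$ is $\theta$-invariant, and for $s\neq 0$ all values of $\varphi_s^p$ are
    equivalent. Two conflicting values of $\ell$ are entries of $p$ other than $\bot$,
    taken at addresses $\alpha_s$ and $\alpha_t$. If $s\neq t$, then
    $\{s,t\}\neq\{6,7\}$ by \eqref{EQ:free}, so the addresses conflict. If $s=t$, then
    $\varphi_s$ takes the values $0_s$ and $1_s$ at the two arguments, so these conflict.
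    Thus $\ell$ is free. If $\ell$ mapped admissible patterns to $\omega$, we could arrange
    them as in Lemma \ref{LEM:address}. The two entries of $\omega$ in each slice $s$
    conflict, so $\varphi_s$ would take both values $0_s,1_s$ there, and $\varphi$ would be
    live.
\end{proof}

\subsection{The forger}

Marked patterns cannot be produced by free operations. But whatever their source was, they
can be imitated with $H$.

\begin{lem}\label{LEM:forger}
    Let $p$ be marked. There are $x_s\in X^\Gamma$, $s\in P$, such that
    $(x_s(\delta))_{s\in P}$ is a raw column for every $\delta\in\Gamma$, and such that for
    every $s$ one of the following holds:
    \begin{enumerate}
        \item[(a)] $x_s$ is ordinary and $p_s^0=p_s^1=H(x_s)$.
        \item[(b)] $x_s=\rho_t$ for some $t$ with $p_s^0,p_s^1\in V_t$, and $p_s^0=p_s^1$
        if $t=0$.
    \end{enumerate}
\end{lem}
\begin{proof}
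    Let $h$ and $(y_s)_{s\in P}$ be a source of $p$. Define an injective map $\iota$ from
    $\{y_0,\ldots,y_{19}\}$ to $X^\Gamma$ as follows. It sends $\bar z$ to $\bar z$, a row
    of $h$ of type $t<20$ to $\rho_t$, and rows of type $20$ to distinct $\rho_t$ with $t$
    outer. At any other tuple the fibre of $h$ is constant with a value $a\in F$, and we
    send the tuple to an element of $F^\Gamma$ which equals $a$ on $\Gamma_2$. There are
    more than $20$ such elements, and $H$ has the value $N(\bar a)=a$ at each of them.

    The choice $x_s=\iota(y_s)$ satisfies (a) or (b) for every $s<20$. For the last clause
    of (b), note that $y_0=\bar o$ is not a row, and use ($\theta$) and \eqref{EQ:free}.
    Also, if $y_s$ is a tuple over $\{z,o,o'\}$ other than $\bar z$, then by ($o$) every
    tuple $x_s\neq\bar z$ over $\{z,o,o'\}$ satisfies (a).

    For outer $s$ set $x_s=\rho_s$; this satisfies (b) by ($E$), and gives all columns the
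    required entries in the outer slices. Set $x_0=x_1=x_3=\bar o$ and $x_2=\bar o'$. For
    the other $s<20$ set $x_s=\iota(y_s)$, so that in particular $x_6=x_7=\bar z$, with the
    following exceptions.

    If $y_9\neq\bar z$, then $y_8\neq\bar z$ and so $x_8\neq\bar z$. Let $x_9$ be $z$ where
    $x_8$ is $z$, and $o$ elsewhere.

    If $y_{10}\neq\bar z$, set $x_{10}=\bar o$, and (fib) holds trivially. So assume
    $y_{10}=\bar z$. Then $x_{12}=x_{13}$, $x_{14}=x_{15}$ and $x_{16}=x_{17}$, and
    $x_{16}\in Y^\Gamma$ by ($Y$). Set $x_{19}=\rho_{20}$, which satisfies (b) by ($E$). If
    $y_{11}\neq\bar z$, then $y_{12}\neq y_{14}$ and so $x_{12}\neq x_{14}$. Let $x_{11}$ be
    $z$ where $x_{12},x_{14}$ agree, and $o$ elsewhere. If $y_{18}\neq\bar z$, then
    $y_{12},y_{14}$ are not separated. Neither are $x_{12},x_{14}$: otherwise they would be
    two distinct $\rho_t$ with $t$ outer, so $y_{12},y_{14}$ would be distinct rows of type
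    $20$, contradicting (sep). Let $x_{18}$ be $z$ where $x_{12},x_{14}$ are separated, and
    $o$ elsewhere.

    With these choices all $(x_s(\delta))_{s\in P}$ are test columns.
\end{proof}

\subsection{Raising the dead}

\begin{prop}\label{PROP:dead}
    Let $\varphi$ be a dead decoration.
    \begin{enumerate}
        \item For every admissible $p$ there is $h\in\cl{f}$ such that
        $h(\rho_s\circ\gamma,w)=\varphi_s^p(w)$ for all $s\in P$ and all $w$.
        \item $f[\varphi]\in\cl{f}$.
    \end{enumerate}
\end{prop}
\begin{proof}
    For $R\sub P$, let $(1_R)$ be statement (1) with $s$ restricted to $R$. Let $(2_R)$ say
    that some operation in $\cl{f}$ agrees with $f[\varphi]$ except possibly in the fibres at
    $\rho_s\circ\gamma$ with $s\notin R$. We prove both statements, for all dead $\varphi$,
    by induction on $|R|$. Since $\gamma$ is onto, there is for every raw column $\delta$ a
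    slot variable $\xi_\delta$ whose value at $\rho_s\circ\gamma$ is the entry of $\delta$ in
    slice $s$. In particular, there is an $n$-tuple $\xi$ of slot variables whose value at
    $\rho_s\circ\gamma$ is $\alpha_s$. For $(1_R)$ we distinguish three cases.

    \textbf{Case 1.} If $p$ is raw, take $h=\xi_p$.

    In the other cases $p$ has no entry in $Z$. Replacing its entries $c$ by $\bot$ yields a
    free pattern; let $\ell\in\B$ be the operation which Lemma \ref{LEM:copy} assigns to
    this pattern and $\varphi$.

    \textbf{Case 2.} If $p$ has no entry $c$ in the slices of $R$, then $\ell(\xi,w)$ has the
    required values, and we apply Lemma \ref{LEM:tools}.

    \textbf{Case 3.} Otherwise $p$ is marked. Take the $x_s$ from Lemma \ref{LEM:forger}, and
    let $R'$ be the set of those $t$ for which $x_s=\rho_t$ for some $s\in R$. Since $x_s$ is
    ordinary for an $s\in R$ where $p$ has the entry $c$, we have $|R'|<|R|$. For $t\in P$
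    set $\chi_t(y,w)=\ell(y,w)$ if $y=\alpha_s$ for some $s\in R$ with $x_s=\rho_t$, and
    $\chi_t(y,w)=\bot$ otherwise. By (b), $\chi_t$ takes its values in $V_t$, and $\chi_0$
    depends only on which address $y$ is, if any. So $\chi$ is a decoration, and it is dead
    because $R'\neq P$. Let $g(x,y,w)\in\cl{f}$ be given by $(2_{R'})$ for $\chi$.

    Into each slot $i$ of $g$ insert the variable $\xi_\delta$, where
    $\delta=(x_s(\gamma(i)))_{s\in P}$, and into $y$ insert $\xi$. Call the result $h$. Then
    $h(\rho_s\circ\gamma,w)=g(x_s\circ\gamma,\alpha_s,w)$. For $s\in R$ this is $H(x_s)$ in
    case (a), and $\chi_t(\alpha_s,w)$ in case (b). Both are equal to $\varphi_s^p(w)$.

    We turn to $(2_R)$. Let $\bp$ witness that the fibres of $f$ form a live decoration. Take
    $h_1,\ldots,h_k$ from $(1_R)$ for the members of $\bp$, and consider
    $$
        g(x,w)=f(x,h_1(x,w),\ldots,h_k(x,w)).
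    $$
    This agrees with $f[\varphi]$ whenever $x$ is not a row of $f$. Let
    $x=\rho_s\circ\gamma$ with $s\in R$. If $\varphi_s(w)$ is $0_s$ or $1_s$, then the
    $h_j(x,w)$ form the tuple $\bp_s^0$ or $\bp_s^1$, respectively, so
    $g(x,w)=\varphi_s(w)$. If $\varphi_s(w)=\bot$, then they form the tuple which agrees with
    $\bp_s^0$ and $\bp_s^1$ where these agree, and is $\bot$ elsewhere. Where they disagree,
    their entries lie outside $Z$, so this tuple is compatible with both. Hence $g(x,w)$ is an
    element of $V_s$ compatible with both $0_s$ and $1_s$, that is, $g(x,w)=\bot$.
\end{proof}

\subsection{Any stranger has the key}

\begin{prop}\label{PROP:stranger}
    If $g\in\O\sm\D$, then $f[\varphi]\in\cl{f,g}$ for every decoration $\varphi$. In
    particular, $f^*\in\cl{f,g}$.
\end{prop}
\begin{proof}
    By Lemma \ref{LEM:detection} there is a tuple $\bp$ of simple patterns such that
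    $q=g(\bp)$ is not nearly admissible. For a simple pattern $p$, the functions $\varphi_s^p$
    depend on at most one of the $\varphi_s$, and replacing the others by the constant $\bot$
    makes $\varphi$ dead. So Proposition \ref{PROP:dead}(1) holds for the members of $\bp$ even
    if $\varphi$ is live. Applying $g$ to the resulting operations, we get $h\in\cl{f,g}$ with
    $$
        h(\rho_s\circ\gamma,w)=q_s^i\quad\text{whenever }\varphi_s(w)=i_s,\ i\in\{0,1\}.
    $$
    Define a decoration $\chi$ with one more variable $y$. Set $\chi_s(w,y)=i_s$ if
    $\varphi_s(w)=i_s$ and $y=q_s^i$, where for $s=0$ we only ask that $y\eq q_0^i$. Set
    $\chi_s(w,y)=\bot$ in all other cases. If $\chi$ were live, then $q$ would be near the
    admissible pattern inserted into $y$. So $\chi$ is dead, $f[\chi]\in\cl{f}$, and
    $f[\varphi](x,w)=f[\chi](x,w,h(x,w))$.
\end{proof}

\section{Exchanging the twins}

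We prove that $\sigma_n$ maps clones to clones, and that it moves one of them.

\subsection{A twin in the crowd}

We first treat compositions whose values lie in $F$, and then arbitrary compositions in which a
master is not the outermost operation.

\begin{lem}\label{LEM:crowd}
    Let $\C$ be a clone containing a master $f$, and write $f^*=f[\varphi]$. Let $G\in\O$
    preserve $\theta$, and let $h_1,\ldots,h_k\in\O$. For decorations $\chi$ of the same arity
    as $\varphi$, set
    $$
        u_\chi(v)=G\bigl(v,f[\chi](h_1(v),\ldots,h_k(v))\bigr).
    $$
    If $u_\chi\in\C$ for all dead $\chi$, and $u_\varphi$ takes its values in $F$, then
    $u_\varphi\in\C$.
\end{lem}
\begin{proof}
    Let $\U$ be the set of operations in $\C$ which are pointwise $\theta$-equivalent to
    $u_\varphi$. It contains $u_\chi$ for all dead $\chi$, since decorations take their values in
    $J$. It is closed under $N$, by Lemma \ref{LEM:tools} and the definition of $N$. To evaluate
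    $u_\varphi$ at $m-2$ given points, at most $m-2$ values $\varphi_s(w)$ are used. Let $\chi$
    retain these values, for $s=0$ on the whole $\theta$-class of $w$, and let it be $\bot$
    elsewhere. Then $\chi$ is a decoration, and there are fewer than $m$ pairs $(s,i)$ such that
    $\chi_s$ takes the value $i_s$. So $\chi$ is dead, and $u_\chi$ agrees with $u_\varphi$ at the
    given points. Now apply Lemma \ref{LEM:BP}.
\end{proof}

\begin{lem}\label{LEM:inside}
    Let $\C\sub\D$ be a clone and $g,h_1,\ldots,h_k\in\C$, where $g$ is not a projection. Then
    $g(\sigma_nh_1,\ldots,\sigma_nh_k)\in\C$.
\end{lem}
\begin{proof}
    We insert the $\sigma_nh_j$ one after the other, keeping the remaining variables of $g$ as
    additional variables. The intermediate operations omit $Z$, so they are not projections. Adding
    fictitious variables to a master gives a master, and commutes with passing to the twin. It is
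    therefore enough to show that $u(v)=G(v,f^*(v))$ lies in $\C$ whenever $f\in\C$ is a master and
    $G\in\C$ is not a projection. Write $f^*=f[\varphi]$.

    If $u$ omits $c$, this follows from Proposition \ref{PROP:dead} and Lemma \ref{LEM:crowd}.
    Otherwise, by Lemma \ref{LEM:composition}, $G$ is tagged and its last variable is not a slot.
    Obtain $\chi$ from $\varphi$ by replacing $\varphi_0(w)$ by $\bot$ for all tuples $w$ over $Y$.
    Since $J\sub Y$, this is a decoration, and it is dead by the last claim of Lemma
    \ref{LEM:admissible}. So $f[\chi]\in\C$. Now $f[\chi](v)$ and $f^*(v)$ are always
    $\theta$-equivalent, and they differ only if all entries of $v$ lie in $Y$. For such $v$ the
    relevant fibre of $G$ is $\theta$-invariant, by ($Y$) and ($\theta$). Hence
    $u(v)=G(v,f[\chi](v))$ for all $v$, and $u\in\C$.
\end{proof}

\subsection{A twin on the throne}

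\begin{lem}\label{LEM:throne}
    Let $g,h_1,\ldots,h_k\in\D$, where $g$ is not a projection, and assume that
    $u=g(h_1,\ldots,h_k)$ takes the value $c$.
    \begin{enumerate}
        \item If $u$ is a master, then so is $g$, and $u^*=g^*(h_1,\ldots,h_k)$.
        \item If $g$ is a master and $u$ is not, then $g^*(h_1,\ldots,h_k)$ lies in $\cl{g}$ and is
        not a master.
    \end{enumerate}
\end{lem}
\begin{proof}
    Let $\tau$ be as in Lemma \ref{LEM:composition}.

    (1) Let $\gamma'$ witness that $u$ is a master, and set $\gamma=\gamma'\circ\tau$, which is onto.
    Insert the raw column $\gamma'(j)$ into each slot $j$ of $u$, and patterns witnessing (live) into
    the other variables. The $h_j$ map these to admissible patterns, which show that the fibres
    $g_{\rho_s\circ\gamma}$ take the values $0_s,1_s$ and form a live decoration. By Lemma
    \ref{LEM:rows}, $g$ has no other rows. So for ordinary $x$ the fibre $g_{x\circ\gamma}$ is
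    constant, with the same value as $u_{x\circ\gamma'}$, namely $H(x)$. Thus $g$ is a master. The
    arguments of $g$ lie in its row of type $0$ iff the arguments of $u$ lie in its row of type $0$,
    and the formula for $u^*$ follows.

    (2) Let $\gamma$ belong to $g$. Set $\varphi_s(v)=u(v)$ if $v\circ\tau=\rho_s\circ\gamma$, and
    $\varphi_s(v)=\bot$ otherwise. This is a decoration; for the $\theta$-invariance of $\varphi_0$,
    use ($\theta$) for $g$ and the fact that the entries of $\rho_0$ lie in $Z$. We have
    $$
        u(v)=g[\varphi](v\circ\tau,v),\qquad
        g^*(h_1,\ldots,h_k)(v)=g[\varphi^*](v\circ\tau,v).
    $$
    Suppose $\varphi$ is live. Then in a witnessing tuple, the pattern in the variable $\tau(i)$ is
    the column $\gamma(i)$, for every slot $i$ of $g$. So $\gamma=\gamma'\circ\tau$ for some map
    $\gamma'$ on the slots of $u$. With this map $u$ inherits ($H$) from $g$, and the remaining
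    patterns of the tuple witness (live), contrary to our assumption. So $\varphi$ and $\varphi^*$
    are dead, and $g[\varphi^*]\in\cl{g}$ by Proposition \ref{PROP:dead}. Finally, if
    $g^*(h_1,\ldots,h_k)$ were a master, then by (1) its twin would be $u$.
\end{proof}

\begin{prop}\label{PROP:automorphism}
    If $\C$ is a clone, then so is $\sigma_n[\C]$. If $\C\nsubseteq\D$, then $\sigma_n[\C]=\C$.
\end{prop}
\begin{proof}
    The second claim follows from Proposition \ref{PROP:stranger}, so let $\C\sub\D$. The projections
    are fixed by $\sigma_n$. Given $g,h_1,\ldots,h_k\in\C$, we have to show that
    $$
        u'=(\sigma_ng)(\sigma_nh_1,\ldots,\sigma_nh_k)\in\sigma_n[\C].
    $$
    This is clear if $g$ is a projection. Otherwise $u=g(\sigma_nh_1,\ldots,\sigma_nh_k)\in\C$ by
    Lemma \ref{LEM:inside}. If $g$ is not a master, then neither is $u$, by Lemma \ref{LEM:throne}(1),
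    and $u'=u=\sigma_nu$. So let $g$ be a master.

    \textbf{Case 1.} If $u$ is a master, then $u'=\sigma_nu$ by Lemma \ref{LEM:throne}(1).

    \textbf{Case 2.} If $u$ takes the value $c$ but is not a master, then by Lemma
    \ref{LEM:throne}(2), $u'$ lies in $\C$ and is fixed by $\sigma_n$.

    \textbf{Case 3.} If $u$ omits $c$, then so does $u'$, which is therefore fixed by $\sigma_n$. For
    all dead $\chi$ of the appropriate arity we have
    $g[\chi](\sigma_nh_1,\ldots,\sigma_nh_k)\in\C$, by Proposition \ref{PROP:dead} and Lemma
    \ref{LEM:inside}. Lemma \ref{LEM:crowd}, with $G$ the last projection, gives $u'\in\C$.
\end{proof}

\subsection{The twins who never meet}

It remains to exhibit a master which does not generate its twin. For $x\in X^\Gamma$ and $w\in X$
set
$$
    \psi_n(x,w)=\begin{cases}
        H(x)&\text{if $x$ is ordinary},\\
        i_0&\text{if $x=\rho_0$ and $w=b_i$, where }i\in\{0,1\},\\
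        w&\text{if $x=\rho_s$ with $s\neq 0$, and }w\in\{0_s,1_s\},\\
        \bot&\text{otherwise.}
    \end{cases}
$$
Let $\omega'$ be the free pattern obtained from $\omega$ by exchanging the two levels of slice $0$.

\begin{lem}\label{LEM:psi}
    $\psi_n$ is a safe master.
\end{lem}
\begin{proof}
    Clearly $\psi_n$ omits $Z$. It preserves $\theta$, because equivalent tuples have the same mode or
    none, the $g_S$ preserve $\theta$, and the value lies in $J$ if $x$ has no mode and is not
    $\bar z$. Suppose that the values at $(x,w)$ and $(x',w')$ conflict. Then each of $x,x'$ has a
    mode or is one of the $\rho_s$. If both have the same mode $S$, they conflict since $g_S$ preserves
    compatibility. If they have different modes, they conflict in $\Gamma_1$, and if only one has a
    mode, they conflict at $\delta_0$. If $x=\rho_s$ and $x'=\rho_t$ with $s\neq t$, then $s$ and $t$
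    are outer, and $x,x'$ conflict as distinct tuples over $E$. If $x=x'=\rho_s$, then $w,w'$ conflict.
    So $\psi_n$ preserves compatibility.

    Take $\Gamma$ as the set of slots. The rows are the $\rho_s$, and $\rho_s$ has type $\min(s,20)$.
    The $\rho_s$ with $s$ outer are pairwise separated and are the only rows over $E$. No row is a
    tuple over $\{z,o,o'\}$, and every $\rho_s$ with $s\neq 0$ has an entry $a_s$ or $e_1$ outside $Y$.
    So all conditions of Definition \ref{DEF:D} hold. With $\gamma$ the identity, ($H$) is obvious and
    $\omega'$ witnesses (live).

    Finally, assume that $\psi_n$ maps a tuple of admissible patterns to $\omega$. Since
    $\omega_0^0=b_1$, the slots have some mode $S$ at this position. By Lemma \ref{LEM:admissible}, the
    patterns in $S$ are address columns, and those in $\{\delta_0\}\cup(\Gamma_1\sm S)$ have no entry in
    $Z$ at all. So the mode is $S$ at every position, and $g_S$ maps the patterns in $\Gamma_2$ to
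    $\omega$. As $g_S$ is safe, one of them is $\omega$.
\end{proof}

\begin{prop}\label{PROP:nontrivial}
    $\psi_n^*\notin\cl{\psi_n}$.
\end{prop}
\begin{proof}
    Otherwise $\psi_n^*=\psi_n((h_\delta)_{\delta\in\Gamma},h)$ with $h_\delta,h\in\cl{\psi_n}$. By Lemma
    \ref{LEM:composition}, the $h_\delta$ are projections onto slots. Insert the column $\delta$ into
    each slot $\delta$, and $\omega'$ into the last variable. The left side yields $(1_0,0_0)$ in slice
    $0$, and $(0_s,1_s)$ in each slice $s\neq 0$. On the right side, the slots of the outermost $\psi_n$
    receive the same tuple at both levels of slice $s$, so this tuple is a row of type $\min(s,20)$. By
    the definition of $\psi_n$, the operation $h$ must then yield $(b_1,b_0)$ in slice $0$ and
    $(0_s,1_s)$ in each slice $s\neq 0$. Thus $h$ maps admissible patterns other than $\omega$ to
    $\omega$. But all operations in $\cl{\psi_n}$ are safe, by Lemma \ref{LEM:psi}.
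\end{proof}

\section{Proofs of the theorem and the corollaries}\label{SEC:proofs}

\begin{proof}[Proof of Theorem \ref{THM:main}]
    There is $n_0$ such that the construction works for all $n\geq n_0$; the clone $\D$ does not depend
    on $n$. A master for $n$ has exactly $n$ rows of type $20$, so the involutions $\sigma_n$ move
    pairwise disjoint sets of operations, which are non-empty by Lemma \ref{LEM:psi}. For a set $T$ of
    integers $\geq n_0$, let $\sigma_T$ act like $\sigma_n$ on the masters for $n$, for each $n\in T$,
    and let it fix everything else. The $\sigma_T$ form a group $\Sigma$ isomorphic to
    $(\mathbb{Z}/2\mathbb{Z})^{\mathbb{N}}$.

    (1) For finite $T$ this follows from Proposition \ref{PROP:automorphism}. In general, let
    $g,h_1,\ldots,h_k$ lie in a clone $\C$, and set $u=(\sigma_Tg)(\sigma_Th_1,\ldots,\sigma_Th_k)$.
    There is a finite $T'\sub T$ such that $\sigma_{T'}$ and $\sigma_T$ agree on $g,h_1,\ldots,h_k$ and
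    $u$. Then $u\in\sigma_{T'}[\C]$, so $\sigma_Tu=\sigma_{T'}u\in\C$ and $u\in\sigma_T[\C]$. Hence
    $\C\mapsto\sigma_T[\C]$ is an inclusion-preserving map of $Cl(X)$ to itself which is its own
    inverse.

    (2) If $n\in T$, then $\sigma_T$ moves $\cl{\psi_n}$, by Proposition \ref{PROP:nontrivial}.

    (3) A master $f$ depends on a slot and on some other variable, and $f(z,\ldots,z)=c$. So it is
    neither essentially unary nor idempotent. Also, $f(x,\ldots,x)$ generates a non-trivial proper
    subclone of $\cl{f}$, so minimal clones contain no masters. The operations preserving $\theta$ form
    a proper clone which contains $\D$ and also the constant $z\notin\D$. Therefore no maximal clone is
    contained in $\D$, and by Proposition \ref{PROP:stranger} maximal clones are fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:number}]
    By Theorem \ref{THM:main}(1) and (2), $\Sigma$ acts faithfully on $Cl(X)$, which gives
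    $2^{\aleph_0}$ automorphisms. There are no more, since an automorphism is determined by its action
    on the countably many finitely generated clones. The members of $\Sigma$ fix each clone generated
    by a constant, and the only permutation of $X$ which does so by conjugation is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:definable}]
    The automorphism induced by $\sigma_n$ fixes all the parameters and moves $\cl{\psi_n}$, so this
    clone is not definable from them. By Lemma \ref{LEM:composition}, a tagged operation in
    $\cl{\psi_n}$ has at most $n$ rows of type $20$. Hence the clones $\cl{\psi_n}$, $n\geq n_0$, are
    pairwise distinct.
\end{proof}

\begin{thebibliography}{BKSSS01}

\bibitem[BP75]{BP75}
K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for
algebraic systems}, Math. Z. \textbf{143} (1975), 165--174.

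\bibitem[Bul93]{Bul93}
A.~A. Bulatov, \emph{Identities in lattices of closed classes}, Discrete Math. Appl. \textbf{3}
(1993), 601--609.

\bibitem[Bul00]{Bul00}
A.~A. Bulatov, \emph{Abstract properties of a class of intervals of lattices of closed classes},
Discrete Math. Appl. \textbf{10} (2000), 481--498.

\bibitem[BKSSS01]{BKSSS01}
A.~Bulatov, A.~Krokhin, K.~Safin, A.~Semigrodskikh, and E.~Sukhanov, \emph{On the structure of
clone lattices, II}, Multiple-Valued Logic \textbf{7} (2001), 379--389.

\bibitem[GP08]{GP08}
M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis
\textbf{59} (2008), 365--403.

\bibitem[Mal66]{Mal66}
A.~I. Mal'cev, \emph{Iterative algebras and Post varieties} (Russian), Algebra i Logika
\textbf{5} (1966), no.~2.

\bibitem[Ngu93]{Ngu93}
Nguyen Van Hoa, \emph{Families of closed classes of $k$-valued logic that are preserved by all
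automorphisms} (Russian), Diskret. Mat. \textbf{5} (1993), no.~4, 87--108.

\bibitem[Pos41]{Pos41}
E.~L. Post, \emph{The two-valued iterative systems of mathematical logic}, Annals of Mathematics
Studies, vol.~5, Princeton University Press, 1941.

\bibitem[YM59]{YM59}
Yu.~I. Yanov and A.~A. Muchnik, \emph{On the existence of $k$-valued closed classes without a
finite basis} (Russian), Dokl. Akad. Nauk SSSR \textbf{127} (1959), 44--46.

\end{thebibliography}

\end{document}
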